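# A short proof that exterior wave maps relax to harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenig, Lawrie and Schlag proved that every finite-energy 1-equivariant wave map from the exterior of a ball in $\mathbb R^3$ to $S^3$ scatters to the harmonic map of its degree. We give a direct proof. A nonlinear change of unknown turns the equation into a first-order system with one bounded coefficient, and this system has an explicit monotone quantity. The proof covers all equivariance classes at once and gives a space-time bound that is polynomial in the energy.

## 1. Introduction

Fix integers $\ell\ge1$ and $n\ge0$, and put $\lambda=\ell(\ell+1)$. The $\ell$-equivariant exterior wave map equation is

$$
\psi_{tt}-\psi_{rr}-\frac2r\psi_r+\frac{\lambda\sin 2\psi}{2r^2}=0\quad(r\ge1),\qquad \psi(t,1)=0. \tag{1}
$$

The energy of $\vec\psi=(\psi,\psi_t)$ is

$$
\mathcal E(\vec\psi)=\frac12\int_1^\infty\big(r^2\psi_t^2+r^2\psi_r^2+\lambda\sin^2\psi\big)\,dr .
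$$

Let $\mathcal E_n$ be the set of finite-energy pairs $(\psi_0,\psi_1)$ with $\psi_0(1)=0$ and $\psi_0(\infty)=n\pi$. Negative degrees reduce to these by $\psi\mapsto-\psi$. Let $\mathcal H$ be the completion of $C_c^\infty(1,\infty)^2$ in the norm

$$
\|(\varphi_0,\varphi_1)\|_{\mathcal H}^2=\int_1^\infty\big((\varphi_0')^2+\varphi_1^2\big)\,r^2dr .
$$

Radiation is described by the linear equation

$$
\varphi_{tt}-\varphi_{rr}-\frac2r\varphi_r+\frac{\lambda}{r^2}\varphi=0,\qquad\varphi(t,1)=0. \tag{2}
$$

As usual, *smooth data* are understood to satisfy the compatibility conditions that a smooth solution requires: the derivatives $\partial_t^p\psi(0,\cdot)$ computed from (1) all vanish at $r=1$.

**Theorem.** *The class $\mathcal E_n$ contains exactly one stationary solution $(Q,0)$ of (1). For all data in $\mathcal E_n$, equation (1) has a unique global solution with $\vec\psi-(Q,0)\in C(\mathbb R;\mathcal H)$. It is smooth if the data are smooth. Put*

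$$
\varphi=\psi-Q,\qquad D(t)=\int_1^\infty\Big(\varphi_t^2+\varphi_r^2+\frac{\varphi^2}{r^2}\Big)dr,\qquad N=8\ell^2+12\ell+1 .
$$

**(a)** *With a constant depending only on $\ell$,*

$$
\int_{\mathbb R}D(t)\,dt\le C_\ell\,\big(1+\mathcal E(\vec\psi)\big)^N\big(\mathcal E(\vec\psi)-\mathcal E(Q,0)\big).
$$

**(b)** *$D(t)\to0$ as $t\to\pm\infty$. In particular, $\vec\psi(t)\to(Q,0)$ in the energy norm on bounded sets.*

**(c)** *There are solutions $\vec\varphi_\pm\in C(\mathbb R;\mathcal H)$ of (2) such that*

$$
\|\vec\psi(t)-(Q,0)-\vec\varphi_\pm(t)\|_{\mathcal H}\to0\qquad\text{as }t\to\pm\infty .
$$

### Previous results

The model was introduced in [1] as a simpler alternative to the Skyrme model. Bizoń, Chmaj and Maliborski [2] conjectured relaxation to $Q$ on numerical evidence. For $\ell=1$, Lawrie and Schlag [3] proved scattering for $n=0$, and for data near $Q$ when $n\ge1$. Kenig, Lawrie and Schlag [4, Theorem 1.1] proved it for $\ell=1$ and all data. Kenig, Lawrie, Liu and Schlag [5] extended this to all $\ell$.

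The proofs in [4, 5] are the only ones I know for large data of positive degree. They argue by contradiction, following Kenig and Merle [6]. Spectral theory and Strichartz estimates for the linearization at $Q$, a profile decomposition and a perturbation lemma produce a minimal non-scattering solution. That solution is then excluded by the channels-of-energy method of Duyckaerts, Kenig and Merle [7] and an analysis of its spatial asymptotics.

A recent preprint of Jeong [8] concerns soliton resolution for the Skyrme model itself. It is not used here, and I have not compared its method with the one below.

### What is new

The new contributions are the proof and the explicit bound (a), whose exponent is not optimized. None of the tools listed above is needed. Beyond calculus and Picard iteration, we use only the d'Alembert and Duhamel formulas and Hardy's inequality

$$
\Big\|\frac1r\int_1^r f(s)\,ds\Big\|\le2\|f\|. \tag{3}
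$$

It is remarked in [4] that a virial argument seems impossible for $n\ge1$. We show that one works in every degree once $r\psi_r$ is replaced by $r\psi_r+h(\psi-n\pi)$, for a suitable function $h$.

The ingredients have classical antecedents. The function $h$ describes the stable manifold of the damped pendulum used in [1, 2] to construct $Q$. We use it to complete the square in the energy, in the manner of Bogomolny [9]. Combining a first-order factorization with a virial or Morawetz [10] estimate is familiar in the analysis near a soliton [11, 12]. Weights built from $r/(r+R)$ appear in [13, 14]. The final duality step is Kato's smoothness argument [15].

**Notation.** We write $\|\cdot\|$ for the norm of $L^2((1,\infty),dr)$, and $\int$ without limits for $\int_1^\infty dr$. Constants $C_\ell$ depend only on $\ell$. The theorem of [4] is the case $\ell=1$, $\lambda=2$.

## 2. The equation as a first-order system

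**Lemma 1.** *There is an odd function $h\in C^1(\mathbb R)$, smooth and positive on $(0,\infty)$, such that $H(x)=\int_0^xh$ and $\kappa=h'-1$ satisfy*

$$
h^2=\lambda\sin^2x+2H,\qquad \kappa h=\frac\lambda2\sin2x,\qquad 0\le\ell-\kappa(x)\le\ell\min(2,x^2). \tag{4}
$$

*Proof.* Consider the measurable functions $f$ on $[0,\infty)$ with

$$
(\ell+1)|\sin x|\le f(x)\le(\ell+1)x .
$$

The map $Tf(x)=\big(\lambda\sin^2x+2\int_0^xf\big)^{1/2}$ preserves order. It also preserves this class, because

$$
\lambda+\ell+1=(\ell+1)^2,\qquad \sin^2x\le 2\int_0^x|\sin s|\,ds,\qquad \sin^2x\le x^2 .
$$

The iterates of the largest element $(\ell+1)x$ therefore decrease to a fixed point $h$ in the class. This gives the first identity in (4). That identity shows that $h$ is continuous, that it is positive for $x>0$, and then inductively that it is smooth for $x>0$. Differentiating it gives the second identity.

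The lower bound on $h$ now gives $|\kappa|\le\ell$. For $0<x\le\pi/2$, the upper bound gives

$$
\kappa(x)\ge\ell\,\frac{\sin2x}{2x}\ge\ell(1-x^2).
$$

Since $(\pi/2)^2>2$, the inequalities in (4) hold for all $x>0$. In particular $h'(x)\to\ell+1$ as $x\downarrow0$, so the odd extension of $h$ is $C^1$. ∎

**The new unknowns.** Given a function $\psi(t,r)$, set

$$
a=r\psi_t,\qquad b=r\psi_r+h(\psi-n\pi),\qquad k=\kappa(\psi-n\pi).
$$

If $\psi$ is $C^2$, then $h'=1+\kappa$ and the second identity in (4) give

$$
b_t=a_r+\frac kr a,\qquad b_r-\frac krb=r\psi_{rr}+2\psi_r-\frac{\lambda\sin2\psi}{2r}. \tag{5}
$$

Thus the differential equation in (1) says exactly that $a_t=b_r-kb/r$.

**The harmonic map.** Define $Q$ by the condition $b=0$, that is,

$$
rQ'+h(Q-n\pi)=0,\qquad Q(1)=0 .
$$

There is a unique global solution because $h$ is Lipschitz. If $n=0$, then $Q=0$. Otherwise $q=n\pi-Q$ solves $rq'=-h(q)$, so it is positive, smooth, and decreases to $0$. Since $h'(0)>1$, we have $(rq)'=q-h(q)\le0$ for large $r$. Hence $q$ and $rq'$ are $O(1/r)$, and $(Q,0)\in\mathcal E_n$. By (5), $Q$ solves (1).

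**The energy.** For $\vec\psi\in\mathcal E_n$, the Cauchy–Schwarz inequality gives

$$
r\,|\psi(r)-n\pi|^2\le\int_r^\infty s^2\psi_r(s)^2\,ds\le2\mathcal E(\vec\psi). \tag{6}
$$

The middle term tends to $0$ as $r\to\infty$, so $rH(\psi-n\pi)\to0$. By (4),

$$
b^2=r^2\psi_r^2+\lambda\sin^2\psi+2\,\partial_r\big(rH(\psi-n\pi)\big).
$$

Integration gives $\mathcal E(\vec\psi)=\frac12\int(a^2+b^2)+H(n\pi)$. Therefore

$$
M:=\int(a^2+b^2)=2\big(\mathcal E(\vec\psi)-\mathcal E(Q,0)\big). \tag{7}
$$

In particular $\mathcal E(Q,0)\le\mathcal E(\vec\psi)$.

**The system.** Put

$$
\varphi=\psi-Q,\qquad u=r\varphi,\qquad j=\int_0^1\kappa(Q-n\pi+s\varphi)\,ds .
$$

Subtracting the equation for $Q$ from the definition of $b$ gives $b=r\varphi_r+(1+j)\varphi=u_r+ju/r$. A $C^2$ solution of (1) therefore satisfies

$$
u_t=a,\qquad u_r=b-\frac jru,\qquad a_t=b_r-\frac krb,\qquad b_t=a_r+\frac kra,\qquad u(t,1)=0. \tag{8}
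$$

If $E\ge\mathcal E(\vec\psi)$, then (4), together with (6) for both $\psi$ and $Q$, gives

$$
0\le\ell-j\le2\ell\min(1,E/r),\qquad 0\le\ell-k\le2\ell\min(1,E/r). \tag{9}
$$

The linear equation has the same form. If $\varphi$ solves (2), then $u=r\varphi$ solves $u_{tt}-u_{rr}+\lambda u/r^2=0$. With $a=u_t$ and $b=u_r+\ell u/r$, this is (8) with $j=k=\ell$.

Call a solution of (8) on $\mathbb R\times[1,\infty)$ *regular* if $j,k$ are continuous and $u,a,b$ are $C^1$ and vanish for large $r$, locally uniformly in $t$. For such a solution, (8) gives

$$
\begin{aligned}
\partial_t(a^2+b^2)&=2\,\partial_r(ab),\\
\partial_t(ab)&=\tfrac12\partial_r(a^2+b^2)+\frac kr(a^2-b^2),\\
\partial_t(au)&=\partial_r(ub)+a^2-b^2+\frac{j-k}r\,ub .
\end{aligned}\tag{10}
$$

Since $a(t,1)=0$, the first identity shows that $M=\int(a^2+b^2)$ is conserved.

## 3. The monotonicity formula

**Proposition 2.** *Consider a regular solution of (8) that satisfies (9) for some constant $E\ge1$. Put $\varphi=u/r$, and define $D(t)$ and $N$ as in the Theorem. Then*

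$$
\int_{\mathbb R}D(t)\,dt\le C_\ell E^NM .
$$

The idea is as follows. By (10), the derivative of $-\int m\,ab$ contains $a^2$ and $b^2$ with coefficients $m'/2\mp km/r$. Since $|k|\le\ell$, both are positive for $m=r^{2\ell+1}$, however large the solution is. To get a bounded functional we flatten this weight at a large radius $R$. There the coefficients $j,k$ are close to $\ell$, and a multiple of $au$ compensates for the flattening.

*Proof.* **Step 1: a Hardy inequality.** By (8),

$$
(r^\ell u)_r=r^\ell b+\frac{\ell-j}r\,r^\ell u .
$$

By (9), $\int(\ell-j)/r\le2\ell(1+\log E)$. Since $u(t,1)=0$, it follows that

$$
r^\ell|u(t,r)|\le A\int_1^rs^\ell|b(t,s)|\,ds,\qquad A:=(3E)^{2\ell}.
$$

If $w(r)>0$ and $r^{-\ell}w$ is nonincreasing, this gives $w|u|\le A\int_1^rw|b|$. Then (3) yields

$$
\|w\varphi\|\le2A\|wb\|. \tag{11}
$$

We have $a/r=\varphi_t$ and $b/r=\varphi_r+(1+j)\varphi/r$, with $|j|\le\ell$. So (11) with $w=1/r$ shows that

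$$
C_\ell^{-1}d(t)\le D(t)\le C_\ell A^2d(t),\qquad\text{where } d(t):=\int\frac{a^2+b^2}{r^2}. \tag{12}
$$

**Step 2: the functional.** Let $R\ge1$, to be fixed below, and put

$$
\rho=r+R,\qquad m=\Big(\frac r\rho\Big)^{2\ell+1},\qquad \nu=\frac{\ell m}\rho,\qquad \mu=\frac{R\,r^{2\ell}}{\rho^{2\ell+2}} .
$$

Define

$$
I(t)=\int a\,(\nu u-mb).
$$

Since $m\le1$ and $\nu\le\ell/r$, inequality (11) with $w=1$ gives

$$
|I(t)|\le\|a\|\big(\ell\|\varphi\|+\|b\|\big)\le2\ell AM. \tag{13}
$$

Use (10) and integrate by parts. As $u=a=0$ at $r=1$, we get

$$
I'=\frac12m(1)\,b(t,1)^2+\int\Big[\frac{m'}2(a^2+b^2)+\Big(\nu-\frac{km}r\Big)(a^2-b^2)+\Big(\frac{(j-k)\nu}r-\nu'\Big)ub\Big].
$$

The weights satisfy

$$
m'=(2\ell+1)\mu,\qquad \frac mr=\frac\rho R\,\mu,\qquad \nu=\frac{\ell r}R\,\mu,\qquad \nu'=\Big(\frac{2\lambda}\rho-\frac\ell R\Big)\mu .
$$

Put $z=(\ell+1)u/\rho$. Dropping the boundary term gives $I'\ge\int\mu P$, where

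$$
\begin{aligned}
P={}&\tfrac12(a^2+b^2)+(\ell-k)a^2+\big[(\ell+k)b^2-2\ell zb\big]+\frac\ell R\,ub\\
&+\frac{(\ell-k)r}R(a^2-b^2)+\frac{\ell(j-k)}R\,ub .
\end{aligned}\tag{14}
$$

**Step 3: positivity.** Put $\varepsilon=2\ell E/R$. By (9), each of $\ell-j$, $\ell-k$ and $|j-k|$ lies in $[0,\varepsilon R/r]$. The second line of (14) is therefore at least $-\varepsilon b^2-\ell\varepsilon|\varphi b|$.

For the bracket in (14), use $b^2\ge2zb-z^2$ and $0\le\ell+k\le2\ell$:

$$
\begin{aligned}
(\ell+k)b^2-2\ell zb&\ge2\ell z(b-z)-2(\ell-k)zb\\
&\ge2\ell z(b-z)-2(\ell+1)\varepsilon|\varphi b| .
\end{aligned}
$$

Also $(\ell-k)a^2\ge0$, and $ub\ge u(b-z)$ because $uz\ge0$. Altogether,

$$
P\ge\tfrac12(a^2+b^2)+g\,u(b-z)-\varepsilon b^2-(3\ell+2)\varepsilon|\varphi b|,\qquad g:=\frac{2\lambda}\rho+\frac\ell R .
$$

From $\mu'/\mu=2\ell/r-2(\ell+1)/\rho$ and $b=u_r+ju/r$ we obtain

$$
\mu\,u(b-z)=\tfrac12\partial_r(\mu u^2)-\mu\,(\ell-j)\,r\varphi^2 .
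$$

The function $g$ is decreasing, and $0<g\le(2\lambda+\ell)/R$. Hence

$$
\int\mu g\,u(b-z)=-\frac12\int g'\mu u^2-\int\mu g\,(\ell-j)\,r\varphi^2\ge-(2\lambda+\ell)\,\varepsilon\int\mu\varphi^2 .
$$

We have shown that

$$
I'\ge\frac12\int\mu(a^2+b^2)-\varepsilon\int\mu\Big(b^2+(3\ell+2)|\varphi b|+(2\lambda+\ell)\varphi^2\Big).
$$

The weight $w=\sqrt\mu$ is allowed in (11). By (11) and Cauchy–Schwarz, the last integral is at most

$$
(8\ell^2+18\ell+5)A^2\int\mu b^2\le32\ell^2A^2\int\mu b^2 .
$$

Now choose $R=256\,\ell^3EA^2$, so that $32\ell^2A^2\varepsilon=\frac14$. Then

$$
\boxed{\,I'(t)\ge\frac14\int\mu\,(a^2+b^2).\,} \tag{15}
$$

**Step 4: integration in time.** Since $\rho\le2Rr$, we have $r^{-2}\le C_\ell R^{2\ell+1}\mu$. So (13) and (15) give

$$
\int_{\mathbb R}d(t)\,dt\le C_\ell R^{2\ell+1}AM .
$$

The proposition follows from (12), because $A^3R^{2\ell+1}=C_\ell E^{6\ell+(2\ell+1)(4\ell+1)}=C_\ell E^N$. ∎

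## 4. Proof of the Theorem

### The Cauchy problem

This part is standard, and we include it for completeness. Let $X$ be the completion of $C_c^\infty(1,\infty)^2$ in the norm $(\|u_0'\|^2+\|u_1\|^2)^{1/2}$. An integration by parts shows that multiplication by $r$ is an isometry from $\mathcal H$ onto $X$. By Hardy's inequality, $\mathcal E_n=(Q,0)+\mathcal H$, and $\mathcal E$ is continuous on this affine space.

For $u=r(\psi-Q)$, equation (1) becomes

$$
u_{tt}-u_{rr}=-F(r,u),\quad u(t,1)=0,\qquad F(r,u)=\frac\lambda{2r}\Big[\sin\Big(2Q+\frac{2u}r\Big)-\sin2Q\Big]. \tag{16}
$$

Here $F(r,0)=0$ and $|\partial_uF|\le\lambda/r^2$. By (3), the map $\vec u\mapsto(0,F(\cdot,u))$ is globally Lipschitz on $X$. The Dirichlet wave group on the half-line, given by d'Alembert's formula with odd reflection, is unitary on $X$. Picard iteration therefore gives a unique solution $\vec u\in C(\mathbb R;X)$. It depends continuously on the data, uniformly on bounded time intervals. The same argument on light cones gives local uniqueness and finite speed of propagation.

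Suppose the data are smooth. The solution $u$ is continuous. If $u\in C^p$, then $F(r,u)\in C^p$. The functions $u_t\pm u_r$ are obtained from the data by integrating $F$ along characteristics, reflected at $r=1$. They are therefore $C^p$ on each side of the lines $r=1+|t|$, and the compatibility conditions say that they match to order $p$ across these lines. Thus $u\in C^{p+1}$, and by induction $u$ is smooth.

All of this applies equally to (2), for which $F=\lambda u/r^2$.

### Proof of (a) and (b)

First let $\vec u(0)\in C_c^\infty(1,\infty)^2$. Then $(u,a,b)$ is a regular solution of (8). So $M$ is conserved, and by (7) so is $\mathcal E(\vec\psi)$. Hence (9) holds at all times with $E=1+\mathcal E(\vec\psi)$. Proposition 2 and (7) now give (a). Moreover, the first identity in (10) gives $d'=4\int ab/r^3$, so

$$
|d(t)-d(s)|\le2M|t-s|. \tag{17}
$$

For general data, approximate $\vec u(0)$ in $X$ by data in $C_c^\infty(1,\infty)^2$. Since $h$ is Lipschitz, (3) shows that $\mathcal E$, $M$, $D$ and $d$ are continuous functions of $\vec u\in X$. Energy conservation, (12) and (17) therefore pass to the limit. So does (a), first on bounded time intervals and then on $\mathbb R$.

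The nonnegative function $d$ is thus integrable and Lipschitz on $\mathbb R$, so it tends to $0$ at $\pm\infty$. By (12), so does $D$. This proves (b).

For a stationary solution in $\mathcal E_n$, the function $D$ is constant, hence zero by (b). So $Q$ is the only one.

### Proof of (c)

Let $S(t)$ be the flow on $X$ of

$$
v_{tt}-v_{rr}+\frac{\lambda}{r^2}v=0,\qquad v(t,1)=0 .
$$

This is (8) with $j=k=\ell$. By conservation of $M$ and density, $S(t)$ is unitary for the norm

$$
\|(v_0,v_1)\|_*^2=\|v_1\|^2+\|v_0'+\ell v_0/r\|^2=\|v_1\|^2+\|v_0'\|^2+\lambda\|v_0/r\|^2 .
$$

By (3), this norm is equivalent to that of $X$. Proposition 2 with $E=1$, and density, give

$$
\int_{\mathbb R}\|v_t/r\|^2\,dt\le C_\ell\|\vec v(0)\|_*^2\qquad\text{for }\vec v(t)=S(t)\vec v(0). \tag{18}
$$

Write (16) as $u_{tt}-u_{rr}+\lambda u/r^2=G$, where

$$
G=\frac{\lambda u}{r^2}-F(r,u)=\frac{2\lambda u}{r^2}\int_0^1\sin^2(Q+s\varphi)\,ds .
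$$

By (6), $\sin^2(Q+s\varphi)\le2E/r$ with $E=1+\mathcal E(\vec\psi)$. Hence $|rG|\le4\lambda E|\varphi|/r$, and (a) gives

$$
\int_{\mathbb R}\|rG\|^2\,dt<\infty. \tag{19}
$$

Put $W(t)=S(-t)\vec u(t)$. For any $\vec v(0)\in X$ and $t_1<t_2$, Duhamel's formula and unitarity give

$$
\big\langle W(t_2)-W(t_1),\vec v(0)\big\rangle_*=\int_{t_1}^{t_2}\!\!\int_1^\infty G\,v_t\,dr\,dt .
$$

Apply Cauchy–Schwarz and (18), and take the supremum over $\|\vec v(0)\|_*\le1$. This yields

$$
\|W(t_2)-W(t_1)\|_*^2\le C_\ell\int_{t_1}^{t_2}\|rG\|^2\,dt .
$$

By (19), $W(t)$ has limits $W_\pm\in X$ as $t\to\pm\infty$. Consequently

$$
\|\vec u(t)-S(t)W_\pm\|_*=\|W(t)-W_\pm\|_*\to0\qquad\text{as }t\to\pm\infty .
$$

The functions $\vec\varphi_\pm(t)=r^{-1}S(t)W_\pm$ solve (2) and satisfy (c). This completes the proof. ∎

## References

The references are cited for history and credit only. No result from them is used in the proof.

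1. B. S. Balakrishna, V. Sanyuk, J. Schechter, A. Subbaraman, *Cutoff quantization and the Skyrmion*, Phys. Rev. D 45 (1992), 344.
2. P. Bizoń, T. Chmaj, M. Maliborski, *Equivariant wave maps exterior to a ball*, Nonlinearity 25 (2012); arXiv:1110.4762.
3. A. Lawrie, W. Schlag, *Scattering for wave maps exterior to a ball*, Adv. Math. 232 (2013); arXiv:1112.5042.
4. C. Kenig, A. Lawrie, W. Schlag, *Relaxation of wave maps exterior to a ball to harmonic maps for all data*, Geom. Funct. Anal. 24 (2014), 610–647; arXiv:1301.0817.
5. C. Kenig, A. Lawrie, B. Liu, W. Schlag, *Stable soliton resolution for exterior wave maps in all equivariance classes*, Adv. Math. 285 (2015), 235–300; arXiv:1409.3644.
6. C. Kenig, F. Merle, *Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation*, Acta Math. 201 (2008).
7. T. Duyckaerts, C. Kenig, F. Merle, *Classification of radial solutions of the focusing, energy-critical wave equation*, Camb. J. Math. 1 (2013).
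8. U. Jeong, *Stable soliton resolution for the corotational Skyrme model*, arXiv:2611.05352.
9. E. B. Bogomolny, *The stability of classical solutions*, Sov. J. Nucl. Phys. 24 (1976).
10. C. S. Morawetz, *Time decay for the nonlinear Klein–Gordon equation*, Proc. Roy. Soc. London A 306 (1968).
11. I. Rodnianski, J. Sterbenz, *On the formation of singularities in the critical $O(3)$ $\sigma$-model*, Ann. of Math. 172 (2010).
12. M. Kowalczyk, Y. Martel, C. Muñoz, H. Van Den Bosch, *A sufficient condition for asymptotic stability of kinks in general (1+1)-scalar field models*, Ann. PDE 7 (2021); arXiv:2008.01276.
13. J. Sterbenz, *Angular regularity and Strichartz estimates for the wave equation*, with an appendix by I. Rodnianski, Int. Math. Res. Not. (2005).
14. J. Metcalfe, C. D. Sogge, *Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods*, SIAM J. Math. Anal. 38 (2006).
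15. T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966).
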